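\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Theorem 1}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\def\cc{\mathbb C}\def\pp{\mathbb P}
\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fz{\mathfrak z}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\eps{\varepsilon}
\def\Sym{\operatorname{Sym}}\def\rk{\operatorname{rank}}

\begin{document}
\title{The Severi problem for cameral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every semisimple group we show that the irreducible components of the
locus of anisotropic nodal cameral curves correspond bijectively to those
components of a Hurwitz space which satisfy a degree inequality. The twisting
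line bundle is either sufficiently positive, on an arbitrary curve, or
canonical, on a curve of large gonality.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Harris \cite{Ha} proved Severi's claim that the irreducible nodal plane curves
of given degree and genus form one family. The same holds on Hirzebruch
surfaces (Shevchishin \cite{Sh-2}, Tyomkin \cite{Ty}), and \cite{Sh-2} asks
what happens over a base of positive genus. There the projection to the base
provides an invariant, namely a component of a Hurwitz space. Bujokas
\cite{Bu} showed that this invariant is complete on the product of an elliptic
curve with $\pp^1$, when the genus is small compared with the degree. For
symplectic surfaces there are results in primitive classes, by Zahariuc
\cite{Za} and by Bruno and Lelli-Chiesa \cite{B-L}.

Here we treat the problem for the Hitchin system of an arbitrary semisimple
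group, with no restriction on the number of nodes. Let $W$ be its Weyl group,
acting on the Cartan subalgebra $\ft$ of dimension $r$. Let $B$ be a smooth
complex projective curve of genus $h$ and $L$ a line bundle on $B$. The
\emph{Hitchin base} $\cA$ is the space of sections of
$(\ft\otimes L)/W=\bigoplus L^{d_i}$, and the \emph{cameral curve} of $a\in\cA$ is
the preimage of this section in $\ft\otimes L$; see \cite{Hi,Do,Ng}. Let
$\cA^\heartsuit$ be the set where the discriminant, the product of all roots,
does not vanish identically. For $a\in\cA^\heartsuit$ the normalized cameral curve
is a branched $W$-covering of $B$. The stabilizer $\Gamma_a\subset W$ of a chosen
connected component is its \emph{monodromy group}, and $a$ is
\emph{anisotropic} if $\ft^{\Gamma_a}=0$.

We call $a$ \emph{nodal} if every point of the cameral curve lies on at most one
mirror of $W$ and the discriminant has only simple and double zeros. The simple
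zeros are the branch points, and we call the double zeros \emph{nodes}. Let
$\cM$ be the disjoint union over $\delta$ of the varieties of anisotropic nodal
points with $\delta$ nodes. For $W=S_d$ these are irreducible nodal trace-free
curves of degree $d$ in the ruled surface $\pp(\cO\oplus L)$, disjoint from the
section at infinity and with generic projection to $B$.

Let $\cH$ be the Hurwitz space of $W$-coverings of $B$ whose local monodromies
are reflections and whose monodromy group $\Gamma$ satisfies $\ft^\Gamma=0$.
For an orbit $c$ of $\Gamma$ on the set of reflections of $W$, let $b_c$ be the
number of branch points of class $c$.

\begin{main}
There is a number $N$, depending only on $W$, with the following property.
Assume that
\begin{itemize}
\item[(A)] $\deg L\geq 2h-2+N$, or
\item[(B)] $L=K_B$ and the gonality of $B$ is at least $N$.
\end{itemize}
Then $\cM$ is smooth, and normalization induces an injective map
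$\pi_0(\cM)\to\pi_0(\cH)$. Its image consists of the components on which
$b_c\leq 2|c|\deg L$ for all $c$.
\end{main}

Case (B) is the Hitchin integrable system itself. The proof rests on a
degeneration statement.

\begin{thm}\label{deg}
There is a number $b_0$, depending only on $W$, such that under {\rm(A)} or
{\rm(B)} every component of $\cM$ with more than $b_0$ branch points has in its
closure a component with one more node and the same monodromy group.
\end{thm}

Thus every component comes, by smoothing nodes, from a range where the problem
is linear. We force a degeneration by colliding branch points, as Diaz
\cite{Di} did, and simplify it by a dimension count modelled on Shevchishin's
solution of the local Severi problem \cite{Sh-1,Sh-2}. For a general root system
the count leaves a case in which the collision hides an elliptic curve. We
exclude it by studying the $j$-invariant of that curve. The return from the
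linear range uses a stabilization argument of Conway--Parker type,
cf.\ \cite{F-V}, made uniform in $h$.

In most cases the answer can be stated without Hurwitz spaces. For $a\in\cM$ let
$C$ be the chosen component of the covering and $G\subset\Gamma$ the subgroup
generated by all local monodromies. Then $C/G\to B$ is unramified.

\begin{cor}
Under {\rm(A)} or {\rm(B)}, a component of $\cM$ on which every non-zero $b_c$ is
at least $N$ is determined by $\Gamma$, the numbers $b_c$, and the unramified
$\Gamma/G$-covering $C/G\to B$. In particular, the locus with $\Gamma=W$ and
prescribed numbers $b_c\geq N$ is irreducible or empty.
\end{cor}

We do not optimize $N$. The problem of \cite{Sh-2} for arbitrary classes on
arbitrary ruled surfaces is not settled here.

\tableofcontents

\section{Local Severi problem for cameral curves}

\subsection{Varieties of nodal cameral curves}
Fix a rational $W$-invariant positive definite form $(\,,)$, extended bilinearly
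to $\ft$. Every auxiliary divisor on $B$ used below has degree bounded in terms
of $W$ alone. Let $n$ be a common bound, take $N>n|W|+r+2$, and assume (A) or
(B). Then $\chi:=\deg L-h+1$ satisfies $\chi\geq N-2>n+r$.

\begin{defi}
Consider a local system on a punctured curve, with fiber $\fz$ and finite
orthogonal monodromy. Let $\cE$ be the sheaf of its holomorphic sections which
are bounded at the punctures. Its dual $\cE^*$ consists of the sections whose
Puiseux expansions have all exponents $>-1$. If $w_q$ is the monodromy at $q$,
put $\rho_q=\rk(1-w_q)$ and $b=\sum\rho_q$.
\end{defi}

The length of $\cE^*/\cE$ at $q$ is $\rho_q$. On a projective curve we
therefore have $\deg\cE^*=-\deg\cE=b/2$.

\begin{lem}\label{van}
Let the curve be $B$, and let the monodromy group $\Gamma$ have order at most
$|W|$. Put $e=0$ in case {\rm(A)} and $e=\dim\fz^\Gamma$ in case {\rm(B)}. If
$\cE^*(-D)\subset\cF\subset\cE^*$, where $D$ is effective of degree $\leq n$, then
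$h^1(\cF\otimes L)=e$ and
\[
h^0(\cF\otimes L)=\chi\dim\fz+b/2-\operatorname{length}(\cE^*/\cF)+e .
\]
\end{lem}

\begin{proof}
The dual of $H^1$ is $H^0(\cF^*\otimes K_B\otimes L^{-1})$, and
$\cE\subset\cF^*\subset\cE(D)$. Pull a section back to the connected
$\Gamma$-covering $C\to B$. In case (A) its coordinates are sections of a line
bundle of negative degree. In case (B) they are functions with at most $n|W|$
poles. These are constant, since a pencil on $C$ pushes forward to a moving
divisor of the same degree on $B$. Now apply Riemann--Roch.
\end{proof}

A point $a\in\cA$ lifts to a multivalued section $\eta$ of $\ft\otimes L$. Let
$\fz$ be the smallest intersection of mirrors containing a fixed germ of
$\eta$; thus $\fz=\ft$ exactly when $a\in\cA^\heartsuit$. Analytic continuation
makes $\eta$ a section of $\cE\otimes L$ for a local system with fiber $\fz$,
whose monodromy is induced by elements of $W$ preserving $\fz$. Write $b(a)$ for
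its invariant $b$. For $a\in\cA^\heartsuit$ and $q\in B$, let $W_q$ be the
stabilizer of $\eta(q)$, let $\fu_q$ be the span of its roots, and put
$\ell_q=\dim\fu_q$.

\begin{defi}
Let $\ell_q>0$. In a coordinate $z$ centered at $q$, the $\fu_q$-component of
$\eta$ has the form $\sum_{\nu>0}v_\nu z^\nu$ with $w_qv_\nu=e^{2\pi i\nu}v_\nu$.
Let $\nu_0\in(0,1]$ be the least positive number such that $e^{2\pi i\nu_0}$ is an
eigenvalue of $w_q$ on $\fu_q$. The series has \emph{minimal order} if
$v_{\nu_0}\neq0$.
\end{defi}

The next estimate adapts the tangent space bound of Arbarello and Cornalba
\cite{A-C}.

\begin{lem}\label{tan}
Let $a$ be a general point of an irreducible locally closed analytic set
$Z\subset\cA$. Then $\dim Z\leq\chi\dim\fz+b(a)/2+e$. If $a\in\cA^\heartsuit$ and
$I$ is a set of at most $2r+1$ zeros of the discriminant, then
\[
\dim Z\leq r\chi+b(a)/2+e-\sum_{q\in I}(\ell_q-1).
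\]
Equality here implies minimal order at every $q\in I$.
\end{lem}

\begin{proof}
Near a general point of $Z$, the points $q$ where $\eta$ meets further mirrors
stay distinct and keep their stabilizers. At each of them $\eta$ is a Puiseux
series in $z-q$ with holomorphically varying coefficients. Differentiation at
fixed $z$ gives an injection $T_aZ\to H^0(\cE^*\otimes L)$. This proves the first
bound.

If $\dot q=0$, then $\dot\eta$ is bounded at $q$ and its value lies in
$\ft^{W_q}$. This defines a subsheaf of $\cE^*$ of colength
$\rho_q+(\ell_q-\rho_q)=\ell_q$. If $v_{\nu_0}$ vanishes along $Z$, we get a
strictly smaller subsheaf, which still contains $\cE^*(-2q)$. Apply
Lemma~\ref{van} to the vectors with $\dot q=0$ for all $q\in I$.
\end{proof}

\begin{lem}\label{nodal}
The variety $\cM$ is smooth, with tangent space $H^0(\cE^*\otimes L)$ of
dimension $r\chi+b/2$. The nodes can be smoothed independently. The positions of
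any $k\leq n$ branch points have independent differentials.
\end{lem}

\begin{proof}
Near a zero of the discriminant, the component of $\eta$ normal to the mirror is
$\sqrt{f(z)}$, and its variation is $\dot f/(2\sqrt f)$. Hence
$T_a\cA=H^0(\cE'\otimes L)$, where $\cE'\supset\cE^*$ allows a simple pole in the
normal direction at each node. Up to a non-zero factor, the residue is the
differential of the critical value of $f$, whose vanishing is the condition that
the node persists. These differentials are independent because
$H^1(\cE^*\otimes L)=0$. The velocity of a branch point is a non-zero multiple
of the image of $\dot\eta$ in $\cE^*/\cE$ there. So the last assertion also
follows from Lemma~\ref{van}.
\end{proof}

\subsection{Collisions of branch points}
Let $w=s_1\cdots s_\beta$ be a product of reflections and $\rho=\rk(1-w)$. The
\emph{defect} of this factorization is the non-negative integer
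$\eps=(\beta-\rho)/2$. We use the following theorem of Lewis and Reiner
\cite{L-R}, combined with Carter's result \cite{Ca} that $\rho$ is the
reflection length of $w$.

\begin{lem}\label{LR}
Hurwitz moves transform $(s_1,\dots,s_\beta)$ into a tuple of the form
$(t_1,t_1,\dots,t_\eps,t_\eps,s'_1,\dots,s'_\rho)$.
\end{lem}

The common fixed space of the $s'_i$ is $\ft^w$. Consequently
\begin{equation}\label{fix}
\dim\ft^w-\dim\ft^{\langle s_1,\dots,s_\beta\rangle}\leq\eps .
\end{equation}

\begin{defi}
Let $H^\circ$ be the connected covering of the space of $\beta$ distinct points of
$\cc$ whose fiber is the Hurwitz orbit of $(s_1,\dots,s_\beta)$. The base point
for monodromy is placed far out on the positive real axis. Let $H$ be the
normalization of $\Sym^\beta\cc$ in $H^\circ$, and $H_0\subset H$ the part where
the sum of the points is zero. A point of $H$ is \emph{degenerate} if some group
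of coinciding points has positive defect.
\end{defi}

The variety $H_0$ is a normal weighted cone of dimension $\beta-1$. Its vertex
is the only point at which all branch points coincide. Degeneracy is a closed
condition, because $\rk(1-w)$ is subadditive. Each $\theta\in H$ defines a local
system on a punctured plane, and we denote its sheaf $\cE$ by $\cE_\theta$.

\subsection{Collisions of defect one}

\begin{thm}\label{local}
Let $s_1,\dots,s_\beta$ generate a Weyl group acting irreducibly on a space $\fu$
of dimension $\ell$, and let the defect be $1$. Let $(S,0)$ be an irreducible
normal germ of dimension $\ell$, and $\theta:S\to H_0$ a holomorphic map sending
$0$ to the vertex. Suppose that sections $y_s$ of $\cE_{\theta(s)}$ are given over
the closed unit disc, with $y_s\to y_0$ uniformly on the boundary. Suppose that
$y_0$ vanishes at the origin with minimal order. If $\theta(s)$ is non-degenerate
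for all $s\neq0$, then $\beta=2$.
\end{thm}

\begin{proof}
Only $0$ maps to the vertex, so $\theta$ is finite. By \eqref{fix}, $\ell$ equals
$\rho+1$ or $\rho$.

\smallskip
\emph{Case 1: $\ell=\rho+1$.} Here $\dim S=\dim H_0$, so $\theta$ is surjective on
germs. By Lemma~\ref{LR} there are points arbitrarily close to the vertex at
which just two branch points, with equal monodromy, coincide. They are
degenerate, and they differ from the vertex unless $\beta=2$.

\smallskip
\emph{Case 2: $\ell=\rho$.} We show that this is impossible. If $\ell=1$, the
holomorphic function $(y_s,y_s)$ has at least three zeros near the origin for
$s\neq0$, whereas $(y_0,y_0)$ has a simple zero. So let $\ell\geq2$. Now
$\beta=\ell+2$, and $w$ fixes no non-zero vector. Hence
$y_0=vz^{\nu_0}+\cdots$ with $v\neq0$ and $0<\nu_0<1$.

\smallskip
\emph{Step 1. An elliptic curve.} For $\theta\in H^\circ$, extend
$\cE_\theta$ to $\pp^1$ by bounded sections. It has rank $\ell$, degree
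$-\ell-1$, and no global sections. Thus there is, up to a factor, a unique form
\[
\omega=f\,dz\in H^0(\cE_\theta^*\otimes K_{\pp^1}).
\]
Let $C_\theta\to\pp^1$ be the Galois covering and $\Lambda$ the root lattice. The
identity component of the group of equivariant homomorphisms
$\Lambda\to\operatorname{Jac}(C_\theta)$ is then an elliptic curve. Its
$j$-invariant is a regular function on $H^\circ$, invariant under translation
and dilation.

At a general point of a divisor in $H\setminus H^\circ$, two branch points with
monodromies $s,s'$ collide. The covering degenerates to a covering of two lines,
one of which carries these two points. The elliptic curve degenerates to a
semiabelian group, and the dimension of its abelian part is the number of
equivariant holomorphic forms on the two normalized pieces. If $s\neq s'$, then
$\sum\rho_q$ is unchanged on the main piece, so one form survives and $j$ is
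finite. If $s=s'$, neither piece has such a form, and $j$ has a pole.

Since $H$ is normal, $j$ is regular at all non-degenerate points. Thus
$j\circ\theta$ is holomorphic on $S\setminus\{0\}$, and hence on $S$. Let $j_0$ be
its value at $0$. As $\lambda\to0$, the dilated hypersurfaces
$\lambda^{-1}\theta(S)$ converge to the weighted tangent cone of $\theta(S)$,
which has pure codimension one in $H_0$. Let $T\subset H$ be the hypersurface
swept out by the translates of one of its components. The map
$j:H\dashrightarrow\pp^1$ is defined at the general point of $T$, and $j=j_0$
there.

\smallskip
\emph{Step 2. Variation of the period.} At a simple branch point $x_i$ write
\[
f=f_i\,\alpha_i\,(z-x_i)^{-1/2}+O(1),
\]
where $\alpha_i$ is a unit normal to the mirror. The derivative of the cohomology
class of $\omega$ in the direction $\partial_i=\partial/\partial x_i$ is
represented by $\partial_if\,dz$. By the bilinear relations, its pairing with
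$\omega$ is a fixed non-zero multiple of
$\operatorname{Res}_{x_i}(\int\omega,\partial_i\omega)=f_i^2$. This is Rauch's
formula: the period is stationary exactly in the directions satisfying
\begin{equation}\label{rauch}
\sum_i f_i^2\,\dot x_i=0 .
\end{equation}

Suppose that $f_i$ stays zero as $x_i$ alone moves. Then $\partial_i\omega$ is
again a section of $\cE^*\otimes K$, hence a multiple of $\omega$. After
rescaling, $f$ is independent of $x_i$. So \emph{every branch of $f$ is
unramified at $x_i$}.

We apply this twice. First, suppose that $T\subset H\setminus H^\circ$. As $j_0$ is
finite, $T$ is a divisor with $s\neq s'$. The simple branch points move freely
along $T$, and the period of the main piece is constant. So all their $f_i$
vanish, and $f$ is ramified only at the collision point $x_0$ and at $\infty$.
Then $f$ is a series in powers $(z-x_0)^\nu$ with $\nu>-1$, converging for all
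$z\neq x_0$. Since $f=o(1/z)$ at infinity, $f=0$, a contradiction. Hence $T$
meets $H^\circ$.

On $H^\circ$ the $f_i$ do not all vanish, since otherwise $f\in H^0(\cE)=0$. So
\eqref{rauch} is the equation of the tangent space to $T$. Second, suppose that
some $f_i$ vanishes on $T$. Then $\partial_i$ is tangent to $T$. It follows that
$f$ is orthogonal to the whole orbit of $\alpha_i$, and $f=0$ by irreducibility.
Therefore \emph{all $f_i$ are non-zero at a general point of $T$}.

\smallskip
\emph{Step 3. The condition imposed by $y_0$.} At infinity we have
\[
f=u(\theta)z^{-1-\nu_0}+o(|z|^{-1-\nu_0}),
\]
locally uniformly in $\theta\in H^\circ$. A general point of $T\cap H_0$ is a limit
$\theta=\lim\lambda_k^{-1}\theta(s_k)$, with $s_k\to0$ and $\lambda_k\downarrow0$.
Let $f^{(k)}$ be the function belonging to $\lambda_k^{-1}\theta(s_k)$. By duality
of $\cE$ and $\cE^*$, the function $\bigl(y_{s_k}(z),f^{(k)}(z/\lambda_k)\bigr)$
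is holomorphic in the disc. Its integral over the unit circle is therefore zero.
Divide by $\lambda_k^{1+\nu_0}$ and pass to the limit. This gives
$(v,u(\theta))=0$, a relation invariant under translations.

By Serre duality, for general $\theta\in T$ there is consequently a section
$Y_\theta$ of $\cE_\theta$ over $\cc$ with
\[
Y_\theta=vz^{\nu_0}+o(1)\qquad(z\to\infty).
\]
It is unique, and so depends holomorphically on $\theta$. Let $g_i$ be its
coefficient of $\alpha_i(z-x_i)^{1/2}$. Its derivative $\dot Y$ along a tangent
vector to $T$ tends to zero at infinity. The residue theorem for
$(\dot Y,\omega)$ gives $\sum f_ig_i\dot x_i=0$. Comparing with \eqref{rauch} and
using $f_i\neq0$, we find a constant $\kappa$ with $g_i=2\kappa f_i$ for all $i$.

Now $dY/dz-\kappa f$ is bounded at every $x_i$. It is also bounded at infinity,
since $\nu_0<1$. So it lies in $H^0(\cE)=0$. But
$dY/dz\sim\nu_0vz^{\nu_0-1}$, whereas $f=o(1/z)$. This contradiction excludes
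Case~2.
\end{proof}

\section{Severi problem for cameral curves}

\subsection{Existence of nodal degenerations}
Let $V$ be a component of $\cM$ with $b$ branch points and monodromy group
$\Gamma$. Its closure $\overline V\subset\cA$ is a weighted cone, under rescaling of
$\eta$.

\begin{lem}\label{codim}
The set $\overline V\setminus\cA^\heartsuit$ has codimension at least $\chi-r$ in
$\overline V$.
\end{lem}

\begin{proof}
Let $a$ be a general point of one of its components, so that
$\dim\fz\leq r-1$. Draw disjoint small circles around the branch points $q$ of
$a$, and take $a'\in V$ close to $a$. The monodromy of $a'$ along such a circle
preserves $\fz$ and induces $w_q$ on it. So the circle encloses at least $\rho_q$
branch points of $a'$. Hence $b(a)\leq b$, and Lemma~\ref{tan} bounds the
dimension by $(r-1)\chi+b/2+r$.
\end{proof}

Let $\widehat V$ be the normalization of $\overline V\cap\cA^\heartsuit$. The branch
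divisor is contained in the discriminant divisor, so it extends to a morphism
$\widehat V\to\Sym^bB$. For $a\in\widehat V$, let $\beta_q$ be its multiplicity at
$q$. We call $q$ a \emph{collision} if $\beta_q\geq2$. Nearby points of $V$
determine a Hurwitz orbit of factorizations of $w_q$ into $\beta_q$ reflections of
$W_q$. Let $\eps_q$ be the defect and $G_q$ the group which these reflections
generate. With a fixed system of paths from a base point,
\begin{equation}\label{gen}
b(a)=b-2\sum_q\eps_q,\qquad
\Gamma=\langle\Gamma_a,\ G_q\text{ for all collisions }q\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{deg}]
Let $\mu$ be the number of subgroups of $W$. Put $m=2r\mu+1$ and $b_0=m(r+1)$, and
assume that $b>b_0$.

\smallskip
\emph{Step 1. Forcing collisions.} By Lemma~\ref{codim}, a general complete
intersection of dimension $b_0$ in the projectivization of $\overline V$ lies in the
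image of $\cA^\heartsuit$. By Lemma~\ref{nodal}, its branch divisors form a
complete subvariety of $\Sym^bB$ of dimension $b_0$. The divisor
$p+\Sym^{k-1}B$ is ample in $\Sym^kB$ for every $k$. So this subvariety meets
$D+\Sym^{b-b_0}B$ for every effective $D$ of degree $b_0$.

Take $D=(r+1)(p_1+\dots+p_m)$ with distinct $p_i$. We obtain
$a_0\in\widehat V$ with positive defect at each $p_i$. After renumbering, the
groups $G_{p_1},\dots,G_{p_{2r+1}}$ are all equal to one subgroup $G_*$. Choose
small disjoint discs $\Delta_i$ around the $p_i$.

The total defect in $\Delta_1$ is upper semicontinuous near $a_0$. It is locally
constant on the strata given by the multiplicities of the discriminant. So the
set where it is positive is analytic. Let $a$ be a general smooth point of this
set, $Z$ its germ at $a$, and $k$ the codimension of $Z$ in $\widehat V$. From now
on the local invariants refer to $a$. Fix $p\in\Delta_1$ with $\eps_p>0$.

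\smallskip
\emph{Step 2. An upper bound for $k$.} The branch points near $p$ are partitioned
according to the irreducible factors of $G_p$, and the defects of the parts add
up to $\eps_p$. Choose a factor of positive defect, and let $\ell'\leq\ell_p$ be
its rank. By \eqref{fix} it has at least $\ell'+1$ branch points. The condition
that $\ell'+1$ of them coincide has codimension at most $\ell'$, and it forces
positive defect. Hence
\begin{equation}\label{upper}
k\leq\ell'\leq\ell_p\leq r .
\end{equation}

\smallskip
\emph{Step 3. A lower bound for $k$.} For a set $I$ of at most $2r+1$ zeros of the
discriminant, Lemma~\ref{tan} and \eqref{gen} give
\begin{equation}\label{lower}
k\geq\sum_q\eps_q+\sum_{q\in I}(\ell_q-1)-e .
\end{equation}
At a collision either $\eps_q\geq1$ or $\ell_q\geq\rho_q\geq2$. Since $k,e\leq r$,
there are at most $2r$ collisions. So one of $\Delta_1,\dots,\Delta_{2r+1}$
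contains none, and $G_*\subset\Gamma_a$. The collisions in $\Delta_1$ can therefore
be omitted from the generators in \eqref{gen}. As $\ft^\Gamma=0$, inequality
\eqref{fix} gives
\[
e\leq\dim\ft^{\Gamma_a}\leq\sum_{q\notin\Delta_1}\eps_q .
\]

Let $I$ consist of all collisions and any one further zero. Then equality holds
in \eqref{lower}, and $k=\ell'=\ell_p$ in \eqref{upper}. We conclude:
\begin{itemize}
\item $\eps_p=1$, and $G_p$ acts irreducibly on $\fu_p$;
\item $\ell_q=1$ at every other zero $q$, and $e=\sum_{q\neq p}\eps_q$;
\item $\eta$ has minimal order at every zero.
\end{itemize}

\smallskip
\emph{Step 4. The point $a$ is nodal.} Choose an irreducible germ of dimension $k$
in $\widehat V$ which meets $Z$ only at $a$, and let $S$ be its normalization. The
branch points near $p$, measured from their center of mass, define a map from a
neighborhood of $a$ in $\widehat V$ to $H_0$. It is holomorphic by normality.
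Theorem~\ref{local} applies to its restriction to $S$ and to the
$\fu_p$-components of the sections $\eta$. Thus $\beta_p=2$ and $\ell_p=1$.

Minimal order now says that every zero of the discriminant is simple or double.
So $a$ is nodal, and every collision is a node with $\eps_q=1$.

\smallskip
\emph{Step 5. The only collision is $p$.} There are exactly $e$ other collisions,
so only case (B) needs an argument. Suppose that $e>0$. The roots at the other
collisions restrict to a basis of the dual of $\ft^{\Gamma_a}$. Choose one of these
collisions $q$, and a vector $v\in\ft^{\Gamma_a}$ orthogonal to all these roots
except the one at $q$.

For a nearby point of $V$ with section $\eta'$, the expression $(v,\eta')$ is a
single-valued holomorphic $1$-form outside a small disc around $q$. Its integral
over the boundary of the disc is therefore zero. On the other hand, in a Morse
coordinate $\zeta$ this integral is a non-zero multiple of
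\[
\oint\sqrt{\zeta^2-\tau}\;\frac{dz}{d\zeta}\,d\zeta
=-\pi i\,\tau\Bigl(\frac{dz}{d\zeta}(0)+O(\tau)\Bigr),
\]
with $\tau\neq0$ small. This is a contradiction.

By \eqref{gen} we now have $b(a)=b-2$ and $\Gamma_a=\Gamma$. By Lemma~\ref{nodal},
the whole component of $\cM$ through $a$ lies in $\overline V$.
\end{proof}

\subsection{Coverings of the base}
Fix $\Gamma\subset W$ with $\ft^\Gamma=0$, and consider connected
$\Gamma$-coverings of $B$ whose local monodromies are reflections. If such a
covering belongs to a nodal point, each node also has a class $c$. The product of
the roots belonging to $c$ is a section of $L^{2|c|}$. So the number $\delta_c$ of
these nodes satisfies
\begin{equation}\label{count}
b_c+2\delta_c=2|c|\deg L .
\end{equation}

For $c\subset\Gamma$, smoothing such a node inserts two branch points with equal
monodromy $t\in c$. The pair can be carried around any loop, which conjugates $t$
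and changes nothing else. So the insertion defines an operation $\sigma_c$ on the
set of components of the Hurwitz space of connected $\Gamma$-coverings. These
operations commute.

\begin{lem}\label{stab}
There is a number $m_0$, depending only on $W$, such that for $m\geq m_0$ the
operation $\sigma_c$ maps the components with $b_c=m$ bijectively to those with
$b_c=m+2$.
\end{lem}

\begin{proof}
Gather the branch points of class $c$ in a disc $\Delta$ containing no others. Let
$\Gamma'$ be the monodromy group of the covering outside $\Delta$. Consider the
tuples in $c^m$ which together with $\Gamma'$ generate $\Gamma$. Let $X_m$ be the
set of their classes under Hurwitz moves and under conjugation of an adjacent equal
pair by an element of $\Gamma'$. Both moves are realized by paths of coverings.

Appending a pair gives a well-defined map $X_m\to X_{m+2}$. It is onto for
$m\geq2|c|$. Indeed, some entry then occurs three times, and two of its copies can
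be moved to the end and removed without changing the group generated. This already
proves surjectivity of $\sigma_c$. The sets $X_m$ are finite, so the maps are
eventually bijective. There are finitely many triples $(\Gamma,\Gamma',c)$, so one
bound $m_0\geq2|W|$ serves for all of them.

For a covering with $m+2$ points in $\Delta$, the inverse bijection defines a
component with $b_c=m$. It can be computed by removing any adjacent equal pair
whose removal leaves the covering connected. We claim that this component does not
change along loops in the configuration space of branch points.

The fundamental group of this space is generated by braids in $\Delta$ and by loops
which leave untouched a subdisc containing $m+1$ of the points. To see this, forget
the points of class $c$. Loops of the other points can be chosen to avoid $\Delta$.
The braid group of the fiber is generated by braids in $\Delta$ and by loops of a
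single point.

For braids in $\Delta$ the claim holds by definition. For the other loops, choose
the removable pair inside the untouched subdisc, which is possible because
$m+1>2|c|$. Its removal then commutes with the loop. We have constructed a left
inverse of $\sigma_c$.
\end{proof}

Put $b_1=\max(b_0,m_0)+1$. By our convention, $n\geq b_1|W|+4$.

\begin{lem}\label{linear}
Consider a component of the Hurwitz space of connected $\Gamma$-coverings with
$b\leq b_1|W|$. The pairs $(C,\eta)$, where $C$ lies in this component and
$\eta\in H^0(\cE\otimes L)$ defines a nodal point, form a non-empty connected
family. Its monodromy group on the nodes contains $\prod_cS_{\delta_c}$.
\end{lem}

\begin{proof}
By Lemma~\ref{van}, $H^1(\cE\otimes L(-D))=0$ for effective $D$ of degree at most
$4$. So the spaces $H^0(\cE\otimes L)$ form a vector bundle over every local family
of coverings, and their elements have arbitrary jets along $D$.

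At a branch point, a general section lies on one mirror only and has minimal order.
At any other given point, lying on two mirrors and being tangent to a mirror are
conditions of codimension two. Hence a general section is nodal, which proves the
first assertion.

Fix $C$ and a root $\alpha$ belonging to $c$. Consider the triples
$(\eta,x_1,x_2)$, where $x_1,x_2\in C$ are unramified, lie in different fibers, and
$\alpha(\eta)$ vanishes at both. They form a vector bundle over an irreducible
variety. So the monodromy is doubly transitive on the nodes of class $c$.

A general section for which $\alpha(\eta)$ has a double zero at a given unramified
point is otherwise nodal, by the same count of conditions. Varying the value at
that point transposes two nodes of class $c$ and fixes all others. A doubly
transitive action containing a transposition contains all transpositions.
\end{proof}

\subsection{Components of the Severi variety}

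\begin{proof}[Proof of Theorem 1]
Smoothness is Lemma~\ref{nodal}, and the inequalities are necessary by
\eqref{count}. Given the numbers $b_c$, let $b'_c$ be the largest integer
$\leq\min(b_c,b_1)$ with the parity of $b_c$. Put
\[
\sigma=\prod_c\sigma_c^{(b_c-b'_c)/2}.
\]
By Lemma~\ref{stab}, $\sigma$ is a bijection from the Hurwitz components of type
$(b'_c)$ to those of type $(b_c)$.

Take a Hurwitz component satisfying the inequalities. Its preimage under $\sigma$
is realized by a nodal point, by Lemma~\ref{linear}. By \eqref{count}, this point
has at least $(b_c-b'_c)/2$ nodes of each class $c$. Smoothing that many realizes
the given component.

Now let $V_1,V_2$ be components of $\cM$ over the same component of $\cH$. Choose
connected components of their coverings so that they define the same component of
the Hurwitz space of $\Gamma$-coverings. By repeated use of Theorem~\ref{deg},
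$\overline V_i$ contains a nodal point with at most $b_0$ branch points and the same
monodromy group. By Lemma~\ref{nodal}, $V_i$ is obtained by smoothing some of its
nodes. Smoothing only a suitable part of them, we get a nodal point
$a_i\in\overline V_i$ of type $(b'_c)$.

The Hurwitz components of $a_1$ and $a_2$ have the same image under $\sigma$, so
they coincide. By Lemma~\ref{linear}, $a_1$ and $a_2$ are joined by a path in $\cM$
which respects the classes of the nodes. Thus $V_1$ and $V_2$ are obtained from one
point by smoothing two sets of nodes, each with $(b_c-b'_c)/2$ members of class
$c$. By the same lemma the monodromy carries one set to the other. Hence
$V_1=V_2$.
\end{proof}

\begin{proof}[Proof of the Corollary]
In a finite reflection group, every reflection is conjugate to a member of any
generating set of reflections. So the classes with $b_c>0$ are exactly those
contained in $G$. Take two coverings with the same data. Insert pairs of branch
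points into both until $b_c=2|c|\deg L$ for all $c\subset G$.

By Theorem~1, the resulting Hurwitz components are realized by nodal points. By
\eqref{count}, these have no nodes on the mirrors of $G$. Each therefore defines a
section, transverse to the discriminant of $G$, of the bundle $(\ft\otimes L)/G$
twisted by the given unramified $\Gamma/G$-covering. This is a vector bundle,
because the basic invariants of $G$ can be chosen to span a graded
$\Gamma/G$-module.

Its transverse sections form a Zariski open subset of a vector space, and each of
them defines a $\Gamma$-covering. So the two enlarged coverings lie in one Hurwitz
component. Since $N\geq m_0$, Lemma~\ref{stab} shows that the original coverings do
as well. Theorem~1 completes the proof.
\end{proof}

\end{document}
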